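\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,amsthm,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdl}{\boldsymbol\delta}
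\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{Non-expansion in $\Aut(\C^2)$ via shrinking commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Bays--Zou theorem on non-expansion for
  polynomial automorphisms of $\C^2$. Nilpotency is obtained directly, from
  the Cauchy--Schwarz inequality and a count of sign patterns.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a finite set of polynomial automorphisms of $\C^2$ of bounded
degree, and let $A\subseteq\C^2$ be finite. When is
$D*A:=\{g*a: g\in D,\ a\in A\}$ hardly larger than $A$? This is a
two-dimensional instance of the problem of Elekes and Szab\'o \cite{ES}. Bays
and Zou \cite{BZ} showed that if $A$ does not concentrate on a curve, then $D$
must concentrate on a coset of a nilpotent algebraic group, as they had
predicted in \cite[Question~7.5]{BZ-asym}. In the manner of Elekes and R\'onyai
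\cite{ER}, their result reads as follows.

\begin{definition}
  Let $F,G\in\C[x,y,\bar z]$, and write $f_{\bar z}$ for the map
  $(x,y)\mapsto(F,G)$. The pair $(F,G)$ is \emph{co-ordinate separable} if,
  for some $g,h\in\Aut(\C^2)$, the map $g\circ f_{\bar z}\circ h$ has one of
  the forms
  \[(t_0x,\ t_1y),\quad (t_0x,\ y+t_1),\quad
    (t_1^\ell x+t_0y^\ell,\ t_1y),\quad (x+s,\ y+t_1),\]
  with $t_0,t_1\in\C[\bar z]$, $s\in\C[y,\bar z]$ and $\ell\in\N$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{BZ}}]\label{t:ER}
  Let $(F,G)$ be a pair which is not co-ordinate separable, and let $\eps>0$.
  Then there is $\eta>0$ with the following property. Suppose
  $A\subseteq\C^2$ and $B\subseteq\C^{|\bar z|}$ are finite, and
  \begin{enumerate}[(i)]
    \item $|B|\geq|A|^\eps\geq1/\eta$;
    \item $f_b$ is an automorphism for each $b\in B$;
    \item no non-zero polynomial of degree $<1/\eta$ vanishes at more than
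      $|A|^{1-\eps}$ points of $A$, or at more than $|B|^{1-\eps}$ points
      of $B$.
  \end{enumerate}
  Then $|\{f_b*a: a\in A,\ b\in B\}|\geq|A|^{1+\eta}$.
\end{theorem}

We give a new proof of this, and of the two other forms of the result in
\cite{BZ}, namely the pseudofinite one (Corollary~\ref{c:types}) and the one for
arbitrary sets $D$ (Corollary~\ref{c:fin}). The hypothesis
$|B|\leq|A|^{1/\eps}$ made in \cite{BZ} will not be needed.

The proof in \cite{BZ} first confines $D$ to a coset of an algebraic group. For
this it uses an incidence bound of Szemer\'edi--Trotter type, the description of
the automorphisms with infinitely many fixed points, and an analysis of long
words in Jung's amalgamated product. Nilpotency then comes, by way of
\cite[Theorem~A.4]{BDZ}, from the work of Breuillard, Green and Tao
\cite{BGT-lin} on approximate subgroups of linear groups. We replace both stages
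by one counting argument, Proposition~\ref{p:gap}, whose only outside input is
Warren's bound on the number of sign patterns of real polynomials. Jung's
theorem serves only to identify a group already known to be nilpotent.

The idea is to order $A$ by a real linear form, and to regard an automorphism
$h$ as close to the identity if its conjugates move many points of $A$ only a
short way in this order. There are few sign patterns, so two conjugates $h^u$
and $h^v$ must behave alike on a finer scale, and then $h^v(h^u)^{-1}$ is closer
to the identity than $h$ by a fixed power of $|A|$. After boundedly many steps
we reach an iterated commutator which fixes too many points of $A$ to be
non-trivial.

The ingredients have precedents. Shrinking commutators are the classical route
to the theorems of Jordan and Zassenhaus, and are central to \cite{BGT-str}.
Near neighbours were used for sum-product estimates by Solymosi \cite{Sol}, and
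iteratively by Hanson, Roche-Newton and Rudnev \cite{HRR}. Our sampling step
combines Dudley's packing argument \cite{Dud} with the high moments familiar
from dependent random choice \cite{FS}, and the use of Cauchy--Schwarz to
produce approximate symmetries follows Elekes and Murphy (see \cite{Mur}). Weak
general position and its gap are notions of Bays, Dobrowolski and Zou
\cite{BDZ-groups,BDZ}.

\section{Nilpotent subgroups of $\Aut(\C^2)$}
Fix $n\geq1$, and let $V_n$ be the set of $g\in\Aut(\C^2)$ such that $g$ and
$g^{-1}$ have degree at most $n$. Taking the coefficients of both $g$ and
$g^{-1}$ as co-ordinates, we view $V_n$ as a closed subvariety of $\C^m$, where
$m=m(n)$. The coefficients of a group word in elements of $V_n$ are then
polynomials in their co-ordinates, of degree bounded in terms of $n$ and the
length of the word. For $Y\subseteq V_n$, put
$\Gamma_Y:=\langle Y^{-1}Y\rangle$. We write $h^g:=g^{-1}hg$, and
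$[h_1,\dots,h_j]$ for the left-nested commutator.

Let $\Aff$ be the group of affine automorphisms, let $E$ be the group of
automorphisms $(ax+P(y),by+c)$, and let $E_n\leq E$ be the algebraic group
given by $\deg P\leq n$.

\begin{fact}[{\cite{Jung}; \cite[\S2]{FM}}]\label{f:jung}
  $\Aut(\C^2)$ is the amalgamated product $\Aff*_{E_1}E$. The degree of a
  product of elements taken alternately from $\Aff\setminus E_1$ and
  $E\setminus E_1$ is the product of their degrees.
\end{fact}

Thus $\deg g^{-1}=\deg g$ for all $g$, and
$V_n\subseteq\langle\Aff,E_n\rangle=\Aff*_{E_1}E_n$.

\begin{fact}[{\cite[Propositions~3.2 and~3.4]{Tits}}]\label{f:tree}
  Let a group act on a tree without inversions. An element which fixes no
  vertex preserves exactly one line. If each element fixes a vertex, then the
  group fixes a vertex or an end.
\end{fact}

Call the following connected algebraic subgroups of $E_n$ \defn{standard}. Here
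$a,b$ range over $\C^*$ and $c$ over $\C$, and $0\leq\ell\leq n$.
\begin{align*}
  H_1&:=\{(ax,by)\}, & H_{3,\ell}&:=\{(b^\ell x+cy^\ell,by)\},\\
  H_2&:=\{(ax,y+c)\}, & H_4&:=\{(x+P(y),y+c):\deg P\leq n\}.
\end{align*}
All but $H_4$ are abelian. A commutator in $H_4$ has $c=0$ and $\deg P<n$, and
each further commutator lowers $\deg P$. So every standard group is nilpotent of
class at most $n+1$.

This is the list of \cite[Lemma~2.8]{BZ}. It is also known that connected
solvable subgroups can be conjugated into $E$; see \cite{BEE,FP}. We prove what
we need directly.

\begin{lemma}\label{l:standard}
  Let $Y\subseteq V_n$ be an irreducible subvariety with $\Gamma_Y$ nilpotent.
  Then $\Gamma_Y$ is conjugate to a subgroup of a standard group $H$. In
  particular, $\Gamma_Y$ has class at most $n+1$, and $Y\subseteq fHf'$ for
  some $f,f'\in\Aut(\C^2)$.
\end{lemma}
\begin{proof}
  The group $\Gamma:=\Gamma_Y$ acts without inversions on the Bass--Serre tree
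  of $\Aff*_{E_1}E_n$, in which the vertex stabilisers are the conjugates of
  $\Aff$ and $E_n$ \cite[I.4.1]{Serre}. There is a countable set $R$ of
  vertices such that $\gamma R\cap R\neq\emptyset$ for all $\gamma\in\Gamma$.
  Indeed, if $\Gamma$ fixes a vertex or an end, take that vertex or a ray to
  that end. Otherwise, some cyclic subgroup preserves a unique line $R$. This
  property passes from a subgroup to its normaliser, and so by nilpotency
  to $\Gamma$.

  Fix $y_0\in Y$. The countably many sets $\{y\in Y:y_0^{-1}yv=v'\}$ with
  $v,v'\in R$ cover $Y$. They are Zariski closed, since an automorphism belongs
  to $\Aff$, or to $E_n$, exactly when certain of its coefficients vanish. As
  $Y$ is irreducible and $\C$ is uncountable, one of them is $Y$. So $\Gamma$
  fixes a vertex, and after conjugating we have $\Gamma\leq\Aff$ or
  $\Gamma\leq E_n$. Its closure $\overline\Gamma$ there is nilpotent, and is
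  connected because $\Gamma$ is generated by an irreducible set containing $1$.
  In the affine case, the Lie--Kolchin theorem conjugates $\overline\Gamma$
  into $E_1$. So we may assume $\overline\Gamma\leq E_n$.

  The connected solvable group $E_n$ has maximal torus $H_1$ and unipotent part
  $H_4$. Maximal tori are conjugate, and a connected nilpotent linear algebraic
  group is the direct product of a torus and its unipotent part
  \cite[Theorem~10.6]{Borel}. So we may assume $\overline\Gamma=T\times U$,
  with $T\leq H_1$ a torus and $U\leq H_4$. If $T$ or $U$ is trivial, we are
  done; suppose neither is. For $(ax,by)\in T$ and $(x+P(y),y+c)\in U$,
  commutation says
  \[aP(y)=P(by),\qquad bc=c.\]
  If $b=1$ throughout $T$, then $P=0$ throughout $U$, and
  $\overline\Gamma\leq H_2$. Otherwise $c=0$ throughout $U$, so some monomial
  $y^\ell$ occurs in some $P$, and then $a=b^\ell$ throughout $T$. This
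  determines $\ell$, since the character $b$ of $T$ has infinite order. Hence
  $\overline\Gamma\leq H_{3,\ell}$.

  The last assertion follows from $Y\subseteq y_0\Gamma_Y$.
\end{proof}

\section{Non-expanding pairs with a gap}
Fix a non-principal ultrafilter $\U$ on $\N$. From now on, all objects may
depend on a suppressed index $\nu\in\N$. Assertions are made for $\U$-almost all
$\nu$, and limits are taken along $\U$. A \emph{constant} is independent of
$\nu$, and \emph{bounded} means bounded by a constant; $n$ and $\eps$ are always
constants. Random variables take finitely many values for each $\nu$.

Throughout, $A\subseteq\C^2$ is finite and $N:=|A|\to\infty$. Call $p\in[0,1]$
\defn{small} if $p\leq N^{-\eps}$ for some constant $\eps>0$, and \defn{large}
otherwise, that is, if $p=N^{-o(1)}$.

\begin{definition}
  A random element $y$ of a subset $Y$ of an affine space is in \defn{weak
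  general position} (\defn{wgp}) in $Y$ if $\Pr[P(y)=0]$ is small for every
  polynomial $P$ of bounded degree which does not vanish identically on $Y$. It
  has \defn{gap} $\eps>0$ in $Y$ if each such probability is at most
  $N^{-\eps}$.
\end{definition}

\begin{definition}
  Let $g$ be a random element of $V_n$, and let $a$ be uniform in $A$ and
  independent of $g$. We call $(A,g)$ a \defn{non-expanding pair} if
  \begin{itemize}
    \item $a$ is wgp in $\C^2$;
    \item $\Pr[g*a\in C]$ is large for some set $C$ with $|C|\leq N^{1+o(1)}$.
  \end{itemize}
\end{definition}

Given $Y\subseteq V_n$, let $1=Z_0\leq Z_1\leq\cdots$ be the upper central
series of $\Gamma_Y$. By induction on $j$, an element $h\in\Gamma_Y$ lies in
$Z_j$ if and only if $[h,v_1,\dots,v_j]=1$ for all $v_1,\dots,v_j$ in the
generating set $Y^{-1}Y$. The usual Schwartz--Zippel argument therefore gives
the following.

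\begin{lemma}\label{l:words}
  Let $g$ be wgp in $Y\subseteq V_n$, let $j,r$ be constants, and let
  $g_1,\dots,g_r$ be independent copies of $g$. Let $W$ be a group word of
  bounded length in $r$ variables and elements of $Y$, which maps $Y^r$ into
  $\Gamma_Y$ but not into $Z_j$. Then $\Pr[W(g_1,\dots,g_r)\in Z_j]$ is small.
  If $g$ has gap $\eps$, it is at most $rN^{-\eps}$.
\end{lemma}
\begin{proof}
  Choose $\bar y\in Y^r$ and $v_1,\dots,v_j\in Y^{-1}Y$ with
  $[W(\bar y),v_1,\dots,v_j]\neq1$. Some coefficient of
  $[W,v_1,\dots,v_j]-\id$ is then a polynomial $P$ on $Y^r$ of bounded degree
  which vanishes wherever $W\in Z_j$, but not at $\bar y$. Let $p$ be the
  maximum of $\Pr[Q(g)=0]$ over all $Q$ of degree at most $\deg P$ not
  vanishing identically on $Y$. If $P(g_1,\dots,g_r)=0$, then for some $i$,
  \[P(g_1,\dots,g_{i-1},y_i,\dots,y_r)\neq0
    =P(g_1,\dots,g_i,y_{i+1},\dots,y_r).\]
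  Given $g_1,\dots,g_{i-1}$, this has probability at most $p$. So
  $\Pr[W\in Z_j]\leq rp$.
\end{proof}

\begin{fact}[{\cite[Theorem~3]{Warren}}]\label{f:warren}
  Given $t$ real polynomials of degree at most $\Delta$ in $M\leq t$ variables,
  their signs form at most $(4e\Delta t/M)^M$ different patterns at the points
  of $\R^M$ where none of them vanishes.
\end{fact}

\begin{proposition}\label{p:gap}
  Suppose $(A,g)$ is a non-expanding pair and $g$ has gap $\eps$ in
  $Y\subseteq V_n$. Then $\Gamma_Y$ is nilpotent.
\end{proposition}
\begin{proof}
  Fix a constant integer $k>4m/\eps$, and suppose for a contradiction that
  $Z_k\neq\Gamma_Y$.

  Let $\kappa:=\frac12\Pr[g*a\in C]$. At least $\kappa N$ of the points
  $x\in A$ satisfy
  \begin{equation}\label{e:popular}
    \Pr[g*x\in C]\geq\kappa.
  \end{equation}
  Since $\kappa$ is large, the hypotheses survive discarding the other points.
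  So assume \eqref{e:popular} for all $x\in A$.

  Choose an $\R$-linear map $\lambda:\C^2\to\R$ which is injective on $A$.
  Number the points of $A$ from $0$ to $N-1$ in increasing order of $\lambda$,
  and write these numbers with $k$ digits in base $s:=\lceil N^{1/k}\rceil$.
  For $x,x'\in\C^2$, let $x\sim_ix'$ mean that both lie in $A$ and that their
  leading $i$ digits agree. Thus $\sim_0$ has the single class $A$, and
  $\sim_k$ is equality on $A$. Each $\sim_i$-class is a union of at most $s$
  consecutive $\sim_{i+1}$-classes.

  Let $u:=g_1^{-1}g_2$, where $g_1,g_2$ are independent copies of $g$. For
  $h\in\Gamma_Y$ and $0\leq i\leq k$, put
  \[\alpha_i(h):=\Pr[h^w*a\sim_ia],\]
  where $w$ is a product of $k-i$ copies of $u$, independent of each other and
  of $a$.

  \begin{claim*}
    For each $i\leq k$ there is $h_i\notin Z_{k-i}$, a product of boundedly
    many elements of $Y^{-1}Y$, such that $\alpha_i(h_i)$ is large.
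  \end{claim*}

  For $i=k$, this gives an automorphism $h_k\neq1$ of bounded degree such that
  $\Pr[h_k*a=a]$ is large, which is impossible as $a$ is wgp. So it remains to
  prove the Claim, which we do by induction.

  \medskip\noindent\emph{The case $i=0$.}
  For any $A'\subseteq A$, Cauchy--Schwarz and \eqref{e:popular} give
  \[\E\,|A'\cap u*A'|=\E\,|g_1*A'\cap g_2*A'|
    \geq\sum_{c\in C}\Pr[c\in g*A']^2\geq\frac{\kappa^2|A'|^2}{|C|}.\]
  Take independent copies $u_0,\dots,u_k$ of $u$, and set $A_0:=A$ and
  $A_{j+1}:=A_j\cap u_j*A_j$. Then
  $\E|A_{j+1}|\geq\kappa^2(\E|A_j|)^2/|C|$, so $\E|A_{k+1}|/N$ is large. With
  $w:=u_{k-1}\cdots u_0$ we have $A_k\subseteq w*A$, and so
  \[|A_{k+1}|\leq|w*A\cap u_kw*A|=|\{x\in A:u_k^w*x\in A\}|.\]
  Hence $\E\,\alpha_0(u)$ is large. But $\Pr[u\in Z_k]$ is small by
  Lemma~\ref{l:words}, so some value $h_0$ of $u$ is as required.

  \medskip\noindent\emph{From $i$ to $i+1$.}
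  Write $h:=h_i$ and $\alpha:=\alpha_i(h)$. Let $\omega:=(w,a)$, where $w$ is
  now a product of $k-i-1$ independent copies of $u$, and let $v$ be one more
  copy of $u$, with $u,v,w,a$ independent. Put
  \[x_\omega(u):=h^{uw}*a,\qquad
    \beta(u,v):=\Pr\nolimits_\omega[x_\omega(u)\sim_{i+1}x_\omega(v)].\]
  By definition, $\Pr_{u,\omega}[x_\omega(u)\sim_ia]=\alpha$. The automorphism
  $(h^v(h^u)^{-1})^w$ sends $x_\omega(u)$ to $x_\omega(v)$, and
  $a\mapsto x_\omega(u)$ is injective for fixed $u$ and $w$. Therefore
  \begin{equation}\label{e:beta}
    \alpha_{i+1}\big(h^v(h^u)^{-1}\big)\geq\beta(u,v).
  \end{equation}

  We bound a high moment of $\beta$ from below. Let the integer $q$ tend to
  infinity so slowly that $q=N^{o(1)}$ and $\alpha^q$ is large. Take
  independent copies $\omega_j=(w_j,a_j)$ of $\omega$ for $1\leq j\leq q$.
  Given these, let $S$ be the set of values of $u$ such that
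  $x_{\omega_j}(u)\sim_ia_j$ for all $j$, and let $p:=\Pr_u[u\in S]$. By
  Jensen's inequality,
  \[\E\,p=\E_u\big(\Pr\nolimits_\omega[x_\omega(u)\sim_ia]^q\big)
    \geq\alpha^q.\]

  Partition $S$ according to the $\sim_{i+1}$-classes of the $q$ points
  $x_{\omega_j}(u)$. For each $j$, choose fewer than $s$ real numbers
  $\theta\notin\lambda(A)$ separating the $\sim_{i+1}$-classes inside the
  $\sim_i$-class of $a_j$. The part containing a given $u\in S$ is determined
  by the signs of the non-zero numbers $\lambda(x_{\omega_j}(u))-\theta$. These
  are the values of at most $qs$ real polynomials of bounded degree at
  $(g_1,g_2)\in\C^{2m}=\R^{4m}$. By Fact~\ref{f:warren}, the number of parts is
  at most some $L=O((qs)^{4m})=N^{4m/k+o(1)}$ which does not depend on the
  $\omega_j$.

  By Cauchy--Schwarz, the probability that $u$ and $v$ lie in a common part of
  $S$ is at least $p^2/L$. Averaging over the $\omega_j$, we obtain
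  \begin{equation}\label{e:moment}
  \begin{split}
    \E\big(\beta(u,v)^q\big)
    &=\Pr[x_{\omega_j}(u)\sim_{i+1}x_{\omega_j}(v)\text{ for all }j]\\
    &\geq\alpha^{2q}/L\geq N^{-4m/k-o(1)}>5N^{-\eps}.
  \end{split}
  \end{equation}

  Since $h\notin Z_{k-i}$, some $v_0\in Y^{-1}Y$ has
  $h^{v_0}h^{-1}\notin Z_{k-i-1}$. As also $1\in Y^{-1}Y$, we may apply
  Lemma~\ref{l:words} with $r=4$ to get
  \[\Pr[h^v(h^u)^{-1}\in Z_{k-i-1}]\leq4N^{-\eps}.\]
  Comparing this with \eqref{e:moment} and using $\beta\leq1$, we find values
  of $u$ and $v$ such that $h_{i+1}:=h^v(h^u)^{-1}\notin Z_{k-i-1}$ and
  $\beta(u,v)^q\geq N^{-\eps}$. By \eqref{e:beta},
  $\alpha_{i+1}(h_{i+1})\geq N^{-\eps/q}$, which is large because $q\to\infty$.
\end{proof}

\section{Removing the gap}
Proposition~\ref{p:gap} and Lemma~\ref{l:standard} already suffice for
Theorem~\ref{t:ER}. For the other forms of the result, we create a gap by
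passing to a subvariety. This is a variant of the descent in
\cite[Lemma~2.13]{Hr} and \cite[Lemma~2.11]{BDZ}.

\begin{lemma}\label{l:descent}
  Let $(A,g)$ be a non-expanding pair, and let $\eps>0$. Then
  $\Pr[g\in Y]\geq N^{-\eps}$ for some irreducible subvariety $Y\subseteq V_n$
  with $\Gamma_Y$ nilpotent.
\end{lemma}
\begin{proof}
  With large probability, $|g*A\cap C|$ is at least half its mean. Let $g'$ be
  $g$ conditioned on this event. Any further conditioning of $g'$ still forms a
  non-expanding pair with $A$.

  Let $\tau:=\eps/(m+1)$. Consider the irreducible subvarieties
  $Y\subseteq V_n$ of bounded degree such that
  \[\Pr[g'\in Y]\geq N^{-(m-\dim Y)\tau-o(1)}.\]
  Some component of $V_n$ is among them; choose one, $Y$, of least dimension.
  Then $g'$ conditioned on $g'\in Y$ has gap $\tau$ in $Y$. Indeed, if $P$
  witnessed the contrary, then by B\'ezout's theorem $Y\cap\{P=0\}$ would have
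  boundedly many components, each of bounded degree, and the most probable of
  them would contradict the choice of $Y$. So $\Gamma_Y$ is nilpotent by
  Proposition~\ref{p:gap}, and
  $\Pr[g\in Y]\geq N^{-m\tau-o(1)}\geq N^{-\eps}$.
\end{proof}

\begin{theorem}\label{t:main}
  Suppose $(A,g)$ is a non-expanding pair and $g$ is wgp in $Y\subseteq V_n$.
  Then $\Gamma_Y$ is nilpotent of class at most $n+1$.
\end{theorem}
\begin{proof}
  Let $r:=2n+4$ and $W:=[y_1^{-1}y_2,\dots,y_{r-1}^{-1}y_r]$. The conclusion is
  equivalent to the identity $W=1$ on $Y^r$. By Lemmas~\ref{l:descent}
  and~\ref{l:standard}, independent copies of $g$ satisfy $W=1$ with
  probability at least $N^{-r\eps}$, for every $\eps>0$. So this probability is
  large, and Lemma~\ref{l:words} with $j=0$ gives the identity.
\end{proof}

We now translate this into the statement on generic correspondence triangles in
\cite{BZ}. For this corollary only, we use the language of
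\cite[Section~2]{BDZ}: thus $K:=\C^\U$, the subfield $k_0:=\acl^0(\emptyset)$ is
algebraically closed, and $\bdl$ is coarse pseudofinite dimension.

\begin{corollary}[{\cite[Theorem~4.4]{BZ}}]\label{c:types}
  Let $a\in K^2$ and $g\in\Aut(K^2)$ have wgp types, with $\trd^0(a)=2$.
  Suppose that each of $a$ and $g*a$ is $\bdl$-independent from $g$. Then
  $g\in fH(K)f'$ for some standard group $H$ and some $f,f'\in\Aut(k_0^2)$.
\end{corollary}
\begin{proof}
  Let $n:=\deg g$, and let $Y\subseteq V_n(K)$ be the locus of $g$ over $k_0$,
  which is irreducible. By wgp, $0<\bdl(a)<\infty$ and $\bdl(g)<\infty$. By
  $\aleph_1$-compactness \cite[Lemma~2.1]{BDZ}, there is an internal set $R$ of
  realisations of $\tp(a,g)$ with $\bdl(R)=\bdl(a,g)=\bdl(a)+\bdl(g)$. Let $A$,
  $D$ and $C$ be its images under the maps sending $(x,h)$ to $x$, $h$ and
  $h*x$. They consist of realisations of $\tp(a)$, $\tp(g)$ and $\tp(g*a)$
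  respectively. As $R\subseteq A\times D$, we get $\bdl(A)=\bdl(a)$ and
  $\bdl(D)=\bdl(g)$, so $\bdl(R)=\bdl(A\times D)$. Moreover,
  \[\bdl(C)\leq\bdl(g*a)=\bdl(g*a/g)=\bdl(a/g)=\bdl(A).\]
  A type is wgp precisely when its intersection with any proper subvariety of
  its locus has smaller $\bdl$ \cite[Lemma~2.10]{BDZ}. So if we write $A$, $D$
  and $Y$ as ultraproducts of sets $A_\nu$, $D_\nu$ and $Y_\nu$, then
  Theorem~\ref{t:main} applies to $A_\nu$ and a uniform element of
  $D_\nu\subseteq Y_\nu$.

  By {\L}o\'s's theorem the identity $W=1$ holds on $Y$, so $\Gamma_Y$ is
  nilpotent. The field $K$ is isomorphic to $\C$, so Lemma~\ref{l:standard}
  gives $Y\subseteq fH(K)f'$. The existence of such $f,f'$ of given degrees is
  a first-order statement over $k_0$, and $k_0$ is an elementary subfield of
  $K$, so they can be chosen over $k_0$.
\end{proof}

\section{Finitary statements}

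\begin{corollary}[{\cite[Corollary~5.2]{BZ}}]\label{c:fin}
  Given $\eps>0$ and $n\geq1$, there is $\eta>0$ with the following property.
  Let $D\subseteq\Aut(\C^2)$ be a finite set of automorphisms of degree at most
  $n$, let $A\subseteq\C^2$ be finite, and suppose
  \begin{itemize}
    \item $|D|\geq|A|^\eps\geq1/\eta$;
    \item no curve of degree $<1/\eta$ contains more than $|A|^{1-\eps}$ points
      of $A$;
    \item $|D*A|<|A|^{1+\eta}$.
  \end{itemize}
  Then $|D\cap fHf'|\geq|D|^{1-\eps}$ for some standard group $H\leq E_n$ and
  some $f,f'\in\Aut(\C^2)$.
\end{corollary}
\begin{proof}
  Otherwise, take a counterexample with $\eta=1/\nu$ for each $\nu\geq1$. With
  $g$ uniform in $D$ and $C:=D*A$, the pair $(A,g)$ is non-expanding.
  Lemma~\ref{l:descent}, applied with $\eps^2$, and Lemma~\ref{l:standard} give
  $|D\cap fHf'|\geq N^{-\eps^2}|D|\geq|D|^{1-\eps}$, a contradiction.
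\end{proof}

\begin{remark}
  The proofs of Proposition~\ref{p:gap} and Lemma~\ref{l:descent} make no use
  of the dimension being $2$. Cantat, Kraft, Regeta and van Santen
  \cite[Theorem~A]{CKRS} have shown that a solvable subgroup of $\Aut(\C^d)$
  generated by an irreducible family containing the identity is algebraic.
  Using this in place of Lemma~\ref{l:standard}, we obtain
  Corollary~\ref{c:fin} for $D\subseteq V_n\subseteq\Aut(\C^d)$, for every $d$.
  Curves are then replaced by hypersurfaces, and $fHf'$ by a coset of a
  connected nilpotent algebraic subgroup.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:ER}]
  Suppose there is a counterexample $A,B$ with $\eta=1/\nu$ for each
  $\nu\geq1$. Let $n$ bound the degrees of $F$ and $G$. If $b$ is uniform in
  $B$, then $(A,f_b)$ is a non-expanding pair.

  Let $J(\bar z)$ be the Jacobian determinant of $f_{\bar z}$ at the origin,
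  and let $\Omega:=\{J\neq0\}\supseteq B$. Invert $f_{\bar z}-f_{\bar z}(0)$ as
  a formal power series, truncate at degree $n$, and precompose with the
  translation by $-f_{\bar z}(0)$. The resulting polynomial map has
  coefficients in $\C[\bar z,1/J]$. It is inverse to $f_{\bar z}$ at every
  point of $B$ by (ii), and hence at every point of $\Omega$ by (iii). So
  $\bar z\mapsto f_{\bar z}$ is a morphism $\Omega\to V_n$. Let $Y$ be the
  closure of its image, which is irreducible.

  A polynomial of bounded degree which does not vanish identically on $Y$ pulls
  back to a non-zero rational function of $\bar z$ of bounded degree. By (iii)
  and (i), this vanishes at $b$ with probability at most
  $|B|^{-\eps}\leq N^{-\eps^2}$. So $f_b$ has gap $\eps^2$ in $Y$. By
  Proposition~\ref{p:gap} and Lemma~\ref{l:standard}, there are
  $g,h\in\Aut(\C^2)$ and a standard group $H$ such that
  $g\circ f_{\bar z}\circ h\in H$ for all $\bar z\in\Omega$.

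  The coefficients of $g\circ f_{\bar z}\circ h$ are polynomials in $\bar z$.
  Membership of $H$ forces certain of them to be $0$ or $1$ and, for
  $H_{3,\ell}$, one of them to be the $\ell$th power of another. These
  equations hold on the dense set $\Omega$, so they hold identically. Thus
  $(F,G)$ is co-ordinate separable, a contradiction.
\end{proof}

\end{document}
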